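\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,latexsym}
\newtheorem{theor}{\sc Theorem}[section]
\newtheorem{propos}[theor]{\sc Proposition}
\newtheorem{corol}[theor]{\sc Corollary}
\newtheorem{lemma}[theor]{\sc Lemma}
\newtheorem{conj}[theor]{\sc Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[theor]{\sc Definition}
\newtheorem{exa}[theor]{\sc Example}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\PP{\mathbb P}

\begin{document}
\title{Euler discriminant and Landau equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
If the Landau equations acquire a new solution at special parameters, must these parameters be singular? For a family of Laurent polynomials $f_z$, the Landau equations ask for a singular zero of the truncation of $f_z$ to a face of the Newton polytope. The singularities of the associated Euler integrals, on the other hand, form the Euler discriminant: the locus where the Euler characteristic of $\{f_z\ne0\}$ drops. Fevola, Mizera and Telen conjectured that, for Feynman diagrams, the principal Landau determinant, which collects the new solutions, is contained in the Euler discriminant. We prove this for every family of Laurent polynomials whose Euler characteristic is not identically zero, however degenerate its generic member may be. The excluded case has trivial counterexamples.

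The conjecture is deduced from two sharper results. Firstly, the Euler discriminant of every face divides that of the whole family. Secondly, the Euler discriminant is exactly the union of the projections of the non-dominant distinguished subvarieties of the scheme of Landau equations. This also identifies the components that the principal Landau determinant misses. As applications, the singularities of a Feynman diagram include those of its contractions, with multiplicities, and jumps of the Euler characteristics of different sectors never cancel.
\end{quote}
{\scriptsize\tableofcontents}

\section{Introduction}
\subsection{Landau equations}
Let $T=(\C^*)^n$, and let $Z$ be a smooth irreducible complex variety. A \textit{family} is a non-zero finite sum
$$f=\sum_{a\in\Z^n}c_a(z)x^a,$$
whose coefficients are regular functions on $Z$. Its member at $z\in Z$ is denoted by $f_z$. Its \textit{Newton polytope} $P$ is the convex hull of all $a$ with $c_a\not\equiv0$. Writing $e$ for the topological Euler characteristic, we put
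$$U_z=\{x\in T\mid f_z(x)\ne0\},\qquad \chi(z)=(-1)^ne(U_z).$$
The function $\chi$ is non-negative and lower semicontinuous (Corollary \ref{semicont}), so its generic value $\chi^*$ is its maximum.

\begin{defin}
The \textit{drop} of the family is the function $\delta(z)=\chi^*-\chi(z)$. The \textit{Euler discriminant} is the closed set $\nabla=\{z\in Z\mid\delta(z)>0\}$. The family is \textit{full} if $\dim P=n$.
\end{defin}
A family is full if and only if $\chi^*\ne0$ (Corollary \ref{positive}).

For a face $Q$ of $P$, possibly $P$ itself, put $f^Q=\sum_{a\in Q}c_ax^a$. The \textit{Landau equations} of $Q$ define the set
$$Y_Q=\Bigl\{(x,z)\in T\times Z\ \Big|\ f^Q=\frac{\partial f^Q}{\partial x_1}=\ldots=\frac{\partial f^Q}{\partial x_n}=0\Bigr\}.$$
An irreducible variety over $Z$ is called \textit{dominant} if its image in $Z$ is dense. In physics, dominant components of $Y_Q$ are associated with ultraviolet and infrared divergences, and the other components are candidates for kinematic singularities.

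\begin{defin}[\cite{fmt}, \cite{fmt2}]
Take the closures of the projections to $Z$ of all irreducible components of all the sets $Y_Q$. The union of those of codimension 1 is the \textit{principal Landau determinant} variety ${\rm PLD}$.
\end{defin}

\begin{conj}[Fevola, Mizera and Telen, {\cite[Conjecture 3.6]{fmt}}]\label{conjfmt}
If $f$ is the graph polynomial of a Feynman diagram and $Z$ is a linear subspace of its kinematic space, then ${\rm PLD}\subset\nabla$.
\end{conj}

\begin{theor}\label{thmain}
For every full family and every face $Q$, every non-dominant irreducible component of $Y_Q$ projects into $\nabla$. In particular, ${\rm PLD}\subset\nabla$.
\end{theor}
The proof is completed in Section \ref{Slandau}. No condition is imposed on the singularities of $f_z$, on the dimension of the component, or on the codimension of its projection.

\begin{exa}\label{exmain}
1) Fullness is needed. The diagram with one vertex and two loops of squared masses $z$ and $0$ has the graph polynomial $x_1x_2(1-zx_1)$. Here $\chi\equiv0$ and $\nabla=\varnothing$, but a vertex of $P$ gives ${\rm PLD}=\{0\}$. Thus Conjecture \ref{conjfmt} has to be read with the assumption $\chi^*\ne0$. This excludes only scaleless integrals, which vanish in dimensional regularization.

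2) The inclusion may be strict, as observed in \cite{fmt}. For $f=(x-1)^2(x-z)$, the set $Y_P=\{x=1\}$ is dominant, and ${\rm PLD}=\{0\}$, whereas $\nabla=\{0,1\}$.

3) Counting vanishing cycles on the new component does not prove the theorem. For $f=(x-1)(x-z)\bigl(1+(x-1)y\bigr)$, the set $Y_P$ has the non-dominant component $\{x=z=1\}\simeq\C^*$. Its transversal singularity type is constant and its Euler characteristic is zero, so it contributes nothing to the drop. Still $\chi^*=2$ and $\chi(1)=1$, because a dominant component goes to infinity as $z\to1$. We have to show that something of this kind always happens.
\end{exa}

\subsection{Euler discriminants of faces}
Let $T_Q$ be the quotient torus of $T$ whose characters are the integer vectors parallel to $Q$. After division by the monomial of a vertex of $Q$, the truncation $f^Q$ becomes a full family on $T_Q$. We denote its invariants by $\chi_Q,\chi_Q^*,\delta_Q$ and $\nabla_Q$. If $f$ is full, then $\delta_P=\delta$.

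\begin{theor}\label{thfaces}
For every face $Q$ of $P$ and every $z\in Z$, we have $\delta_Q(z)\leqslant\delta_P(z)$. In particular, $\nabla_Q\subset\nabla_P$.
\end{theor}
This is proved in Section \ref{Sfaces}. For a prime divisor $D\subset Z$, let $\delta_Q(D)$ be the value of $\delta_Q$ at a generic point of $D$. If $Z$ is an affine space, let $\Delta_Q$ be an equation of the divisor $\sum_D\delta_Q(D)D$. The theorem then shows that \textit{$\Delta_Q$ divides $\Delta_P$}.

\subsection{The missing components}
Assume that $f$ is full, and put $\theta_i=x_i\,\partial/\partial x_i$. Let $X_P$ be the normal projective toric variety of $P$. Laurent polynomials supported in $P$ are sections of its ample line bundle, so the equations
$$f=\theta_1f=\ldots=\theta_nf=0$$
define a subscheme $B\subset X_P\times Z$. Its points on the orbit $T_Q\times Z$ are the solutions of the Landau equations of $Q$.

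Let $\widetilde\Gamma$ be the normalized blow-up of $X_P\times Z$ along $B$. The images in $X_P\times Z$ of the irreducible components $W$ of its exceptional divisor are the \textit{distinguished subvarieties} of $B$ (see \cite[Section 10.5]{laz}). They include all irreducible components of $B$, and possibly some smaller subvarieties. The sections $(f:\theta_1f:\ldots:\theta_nf)$ define a morphism $\widetilde\Gamma\to\PP^n\times Z$. If $W$ maps onto a prime divisor $D\subset Z$, let $\ord_WD$ be the order along $W$ of a local equation of $D$. Let $\deg W$ be the degree of $W\to\PP^n\times D$, which is zero if this map is not surjective.

\begin{theor}\label{thdist}
Let $f$ be a full family.\newline
1) The set $\nabla$ is the union of the projections of all non-dominant distinguished subvarieties of $B$.\newline
2) For every prime divisor $D\subset Z$, we have $\delta(D)=\sum_W\ord_WD\cdot\deg W$, where $W$ runs over the components of the exceptional divisor that map onto $D$.
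\end{theor}
Part 2 is conservation of number. The substance of Part 1 is that the components with $\deg W=0$, and those whose projections have higher codimension, also lie over $\nabla$.

In Example \ref{exmain}.2, put $u=x-1$ and $t=z-1$. Near $u=t=0$, the ideal of $B$ is $u\cdot(t^2,\,3u-2t)$. So the point $x=z=1$ is distinguished, and it accounts for the missing component of $\nabla$.

The proof also shows that the Euler characteristic controls all the other characteristic numbers of $U_z$.
\begin{corol}\label{csm}
For a full family, the Chern--Schwartz--MacPherson class of $U_z$ in $\PP^n$ is the same for all $z\in Z\setminus\nabla$.
\end{corol}
Theorem \ref{thdist} and this corollary are proved in Section \ref{Slandau}.

\subsection{Application to Feynman integrals}
Let $G$ be a Feynman diagram with edges $1,\ldots,n$, and let $Z$ be a linear subspace of its kinematic space. The graph polynomial $f$ is the sum of the two Symanzik polynomials of $G$, and $\chi^*$ is the number of master integrals (\cite{lp}, \cite{bbkp}). We write $\Delta_G$ for $\Delta_P$. For $I\subset\{1,\ldots,n\}$, the \textit{sector} $U_z[I]$ is the complement of $\{f_z=0\}$ in the coordinate subspace $\C^I\subset\C^n$.

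\begin{corol}\label{feyn}
Assume that $\chi^*\ne0$.\newline
1) Conjecture \ref{conjfmt} holds for $G$ and $Z$.\newline
2) If $G'$ is obtained from $G$ by contracting a forest and also has a non-zero generic Euler characteristic on $Z$, then $\Delta_{G'}$ divides $\Delta_G$.\newline
3) A point $z$ lies in $\nabla$ if and only if $e(U_z[I])$ differs from its generic value for some $I$.
\end{corol}
The signed Euler characteristics of sectors may be negative. Chestnov, Crisanti and Giroux \cite[Appendix A, Type 3]{ccg} point out that their jumps might therefore cancel and produce a fictitious singularity, although they know of no example. By Part 3, there is none.

Matsubara-Heo \cite{mh} proved that, for generic exponents, $\nabla$ is the locus where the Euler integral of $f$ is singular for some contour. Together with Part 1, this shows that every factor of the principal Landau determinant is a true singularity in that sense. We make no claim about a particular contour or particular exponents.

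\subsection{Relation to earlier work}
The Euler discriminant was introduced by Esterov \cite{est}. For independent coefficients $c_a$, he identified it with the principal $A$-determinant of \cite{gkz}; see also \cite{amen}. This gives Theorem \ref{thmain} and the inclusions $\nabla_Q\subset\nabla$ whenever no $Y_Q$ has a dominant component. Feynman families usually do have such components. For them, Conjecture \ref{conjfmt} was verified in \cite{fmt} on examples, and we know of no earlier general result. The methods of \cite{brown} and \cite{hpt} bound the singular locus from above, so they address the opposite inclusion.

The set $\nabla$ has pure codimension 1 by \cite{mh}. We recover this on the way, in Proposition \ref{pure}. In \cite{tw}, \cite{mh} and \cite{ccg}, the set $\nabla$ is computed by following critical points that escape to the boundary, and Theorem \ref{thdist}.2 is a version of that count. Am\'endola, Oldekop and Wiesmann \cite{aow} proved a conjecture of Coons and Sullivant on maximum likelihood degrees, which in our notation reads $\chi_Q^*\leqslant\chi_P^*$. Theorem \ref{thfaces} is the corresponding inequality for the drops.

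Two ideas in Section \ref{Sconst} have known sources. The residue computation of Lemma \ref{residue} underlies Horn uniformization \cite{huh2} and the critical slopes of \cite{sv}. Proposition \ref{irred} is an analogue of Teissier's principle of specialization of integral dependence \cite{teis}. There, constancy of the multiplicity of an ideal of finite colength excludes vertical exceptional components. Here the base scheme has arbitrary dimension, and $\chi$ replaces the multiplicity.

\subsection{Structure of the paper}
Section \ref{Sprelim} states the published results that we use. In Section \ref{Sfaces}, we add one boundary divisor to the torus and show that the resulting Euler characteristic is still semicontinuous. This proves Theorem \ref{thfaces}.

Section \ref{Sconst} studies families with constant $\chi$, by means of the finite cover of $\PP^n\times Z$ defined by the critical points of $f^{-\xi_0}x_1^{\xi_1}\cdots x_n^{\xi_n}$. The argument has three steps.
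\newline 1) On this cover, the zeros and poles of $f,x_1,\ldots,x_n$ lie over rational hyperplanes of $\PP^n$.
\newline 2) Zeros and poles on a normal variety have pure codimension 1. So most monomials remain invertible even where several of these hyperplanes meet.
\newline 3) A dimension count then leaves no room for a non-dominant exceptional divisor.

Section \ref{Slandau} deduces the remaining statements of the introduction.

\section{Preliminaries from topology}\label{Sprelim}
In Section \ref{Spolar}, we recall how $\chi$ counts critical points. In Section \ref{Svanish}, we recall two vanishing theorems and deduce a semicontinuity lemma.

We use the following standard fact without further comment. Given a point $p$ and a dense open subset $\Omega$ of an irreducible variety, there is a morphism from a smooth irreducible pointed curve $(C,0)$ that sends $0$ to $p$ and $C\setminus\{0\}$ into $\Omega$.

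\subsection{Toric polar map}\label{Spolar}
For $f_z\ne0$, the \textit{toric polar map} is
$$\gamma_z=(f_z:\theta_1f_z:\ldots:\theta_nf_z):U_z\to\PP^n.$$
Put $x_0=1/f_z$, so that $(x_0,\ldots,x_n)$ embeds $U_z$ as a smooth closed subvariety of $(\C^*)^{n+1}$. The fiber of $\gamma_z$ over $\xi=(\xi_0:\ldots:\xi_n)$ is the zero scheme of the form $\sum_{i=0}^n\xi_i\,dx_i/x_i$ on $U_z$. Huh's count of critical points on smooth very affine varieties thus takes the following form.

\begin{theor}[{\cite[Theorem 1]{huh}}, see also \cite{fk}]\label{thhuh}
For $\xi$ in a dense Zariski open subset of $\PP^n$, the fiber $\gamma_z^{-1}(\xi)$ consists of $\chi(z)$ reduced points.
\end{theor}

\begin{theor}[{\cite[Corollaire 5.1]{ver}}]\label{thver}
A morphism from a complex variety to an irreducible variety is a topologically locally trivial fibration over a dense Zariski open subset.
\end{theor}

\begin{corol}[cf. {\cite[Theorem 3.1]{fmt}}]\label{semicont}
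The function $\chi$ is non-negative and lower semicontinuous in the Zariski topology.
\end{corol}
\textsc{Proof.} It is constructible by Theorem \ref{thver} and non-negative by Theorem \ref{thhuh}. By the implicit function theorem, the $\chi(z_0)$ simple points of a generic fiber $\gamma_{z_0}^{-1}(\xi)$ persist under small perturbations of $z_0$ and $\xi$. Hence $\chi(z)\geqslant\chi(z_0)$ in a classical neighborhood of $z_0$. A constructible set that is classically open is Zariski open. $\quad\Box$

\subsection{Vanishing theorems}\label{Svanish}
Sheaves have complex coefficients and are algebraically constructible. We use the middle perverse $t$-structure $({}^pD^{\leqslant0},{}^pD^{\geqslant0})$.

\begin{theor}\label{thvanish}
1) {\rm(Artin vanishing, \cite[Section 4.1]{bbd}.)} For an affine morphism $\pi$, the functor $R\pi_!$ preserves ${}^pD^{\geqslant0}$. In particular, if $\mathcal L$ is a local system on a smooth affine $n$-fold $V$, then $H^i_c(V,\mathcal L)=0$ for $i<n$.\newline
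2) {\rm(Generic vanishing, \cite{gl}; over $\C$ see \cite{kr}, \cite{lmw}.)} For a perverse sheaf $K$ on an algebraic torus, we have $H^i_c(K\otimes L)=0$ for all $i\ne0$ and all $L$ in a dense Zariski open set of rank one local systems.
\end{theor}

\begin{lemma}\label{special}
Let $\pi:V\to C$ be a smooth affine morphism of relative dimension $n$ to a smooth irreducible curve. Assume that it is a locally trivial fibration over a dense Zariski open set $C^\circ$. Then, for every local system $\mathcal L$ on $V$ and all points $0\in C$ and $t\in C^\circ$, we have
$$\dim H^n_c(V_0,\mathcal L)\leqslant\dim H^n_c(V_t,\mathcal L).$$
\end{lemma}
\textsc{Proof.} The two spaces are stalks of the sheaf $\mathcal F=R^n\pi_!\mathcal L$, which is locally constant on $C^\circ$. Since $\mathcal L[n+1]$ is perverse, the complex $K=R\pi_!\mathcal L[n+1]$ lies in ${}^pD^{\geqslant0}$. So $K$ has no cohomology sheaves in degrees below $-1$, and $H^{-1}_{\{0\}}(K)=0$. The latter group is the space of sections of $\mathcal H^{-1}(K)=\mathcal F$ supported at $0$. Therefore $\mathcal F_0$ injects into a nearby stalk. $\quad\Box$

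\section{Passing to a face}\label{Sfaces}
The difference $\chi_P-\chi_Q$ for a facet $Q$ is the signed Euler characteristic of a partial compactification of $U_z$. This space need not be very affine. In Section \ref{Spartial}, we show that generic vanishing nevertheless holds for it. In Section \ref{Sdrops}, we deduce Theorem \ref{thfaces}.

\subsection{A partial compactification}\label{Spartial}
Let $T'=(\C^*)^{n-1}$, and let $g=\sum_{j\geqslant0}g_j(x')y^j$ be a regular function on $T'\times\C$. Consider the smooth affine variety $V=\{g\ne0\}\subset T'\times\C$ and the map to a torus
$$q:V\to T'\times\C^*,\qquad q(x',y)=(x',g(x',y)).$$

\begin{lemma}\label{conc}
Assume that $g_j\ne0$ for some $j>0$. Then, for a generic rank one local system $L$ on $T'\times\C^*$, we have $H^i_c(V,q^*L)=0$ for $i\ne n$. Consequently,
$$(-1)^ne(V)=\dim H^n_c(V,q^*L).$$
\end{lemma}
\textsc{Proof.} The fibers of $q$ are finite, except over the set
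$$\Sigma=\{(x',g_0(x'))\mid g_0(x')\ne0,\ g_j(x')=0\mbox{ for all }j>0\},$$
where they are affine lines. By the assumption, $\Sigma$ is empty or of dimension at most $n-2$. Thus $R^iq_!\C=0$ for $i\ne0,2$, and $R^2q_!\C$ is supported on $\Sigma$. This shows that $K=Rq_!\C[n]$ lies in ${}^pD^{\leqslant0}$.

Apply Theorem \ref{thvanish}.2 to the finitely many perverse cohomology sheaves of $K$. For generic $L$ and $i>0$, we obtain $H^{n+i}_c(V,q^*L)=H^i_c(K\otimes L)=0$. The degrees below $n$ vanish by Theorem \ref{thvanish}.1. Finally, twisting by a rank one local system does not change the Euler characteristic. $\quad\Box$

\subsection{Comparison of drops}\label{Sdrops}
\textsc{Proof of Theorem \ref{thfaces}.} \textbf{I.} Join $Q$ to $P$ by a chain of faces, each a facet of the next. It suffices to treat one step of this chain, so we may assume that $f$ is full and $Q$ is a facet. We have to prove that the function $\rho=\chi_P-\chi_Q$ does not exceed its generic value at any point $z_0$.

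Pull the family back to a curve $(C,0)$, so that $0$ maps to $z_0$, and $C\setminus\{0\}$ maps to the open set where $f_z$ has Newton polytope $P$ and $\chi_P,\chi_Q$ take their generic values. It remains to prove that $\rho(0)\leqslant\rho(t)$ for some $t\ne0$.

\textbf{II.} After a monomial change of coordinates and multiplication by a monomial, we have
$$f=\sum_{j\geqslant0}g_j(x',z)y^j,\qquad g_0=f^Q,\qquad x'\in T'=T_Q.$$
Let $V=\{f\ne0\}\subset T'\times\C\times C$. The projection $V\to C$ is smooth and affine. Its fiber $V_z$ is the disjoint union of $U_z$ and $\{x'\in T_Q\mid f^Q_z(x')\ne0\}$, hence
$$\rho(z)=(-1)^ne(V_z).$$
Choose $C^\circ$ by Theorem \ref{thver}, and fix $t\in C^\circ\setminus\{0\}$. The polynomial $f_t$ depends on $y$, so $\rho(t)\geqslant0$ by Lemma \ref{conc}.

\textbf{III.} If $f_0$ does not depend on $y$, then $U_0$ is a product with $\C^*$, and $\chi_P(0)=0$. Thus $\rho(0)=-\chi_Q(0)\leqslant0\leqslant\rho(t)$.

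Otherwise, choose $L$ for which Lemma \ref{conc} holds for both $f_0$ and $f_t$. Let $\mathcal L$ be its pull-back under the map $(x',f):V\to T'\times\C^*$. By Lemma \ref{special},
$$\rho(0)=\dim H^n_c(V_0,\mathcal L)\leqslant\dim H^n_c(V_t,\mathcal L)=\rho(t).\quad\Box$$

\begin{corol}[cf. \cite{aow}]\label{positive}
A family is full if and only if $\chi^*>0$.
\end{corol}
\textsc{Proof.} If it is not full, then every $U_z$ is a product with $\C^*$. If it is full, then Step II gives $\chi_P^*\geqslant\chi_Q^*$ for a facet $Q$. Iterating, we reach a vertex, for which the generic value is $1$. $\quad\Box$

\section{Families with constant Euler characteristic}\label{Sconst}
Throughout this section, $f$ is full and $n\geqslant1$. In Section \ref{Scover}, we locate the zeros and poles of monomials on the cover of critical points. In Section \ref{Sunits}, we find which monomials are invertible at a given subvariety of this cover. Section \ref{Sirred} contains the dimension count.

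\subsection{The cover of critical points}\label{Scover}
Put $U=\{f\ne0\}\subset T\times Z$ and $x_0=1/f$. The maps $\gamma_z$ form a morphism
$$\gamma:U\to\PP^n\times Z,$$
which is dominant of degree $\chi^*>0$ by Theorem \ref{thhuh}. Let $\widehat U$ be the normalization of $\PP^n\times Z$ in the field $\C(U)$. It is normal and finite over $\PP^n\times Z$. If $\gamma$ extends to a morphism on a normal variety birational to $U$, then this morphism factors through $\widehat U$.

In this section, a \textit{monomial} is a function $x^m=x_0^{m_0}\cdots x_n^{m_n}$ with $m\in\Z^{n+1}$. The \textit{weight} of a prime divisor $E$ on a normal variety birational to $U$ is
$$w(E)=(\ord_Ex_0,\ldots,\ord_Ex_n)\in\Z^{n+1},$$
so that $\ord_Ex^m=\langle m,w(E)\rangle$. We also regard a vector $w\in\Z^{n+1}$ as the linear form $\sum_iw_i\xi_i$ in the homogeneous coordinates of $\PP^n$.

\begin{lemma}\label{residue}
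If a prime divisor $E\subset\widehat U$ dominates $Z$, then the linear form $w(E)$ vanishes on the image of $E$ in $\PP^n$.
\end{lemma}
\textsc{Proof.} Near a generic point of $E$, both $\widehat U$ and $E$ are smooth over $Z$. There we have $x_i=s^{w_i}u_i$, where $w=w(E)$, the function $s$ is a local equation of $E$, and the $u_i$ are units. Represent the map to $\PP^n$ by regular functions $\xi_0,\ldots,\xi_n$ without common zeros. They are proportional to $f,\theta_1f,\ldots,\theta_nf$. Hence, on the fibers over $Z$,
$$0=\sum_{i=0}^n\xi_i\frac{dx_i}{x_i}=\Bigl(\sum_{i=0}^nw_i\xi_i\Bigr)\frac{ds}{s}+\sum_{i=0}^n\xi_i\frac{du_i}{u_i}.$$
These fibers are transversal to $E$. Taking the residue along $E$ gives $\sum_iw_i\xi_i|_E=0$. $\quad\Box$

Since $\widehat U$ is finite over $\PP^n\times Z$, every non-dominant prime divisor $E\subset\widehat U$ maps onto $\PP^n\times D$ for some prime divisor $D\subset Z$. We denote the degree of this map by $\deg E$. The set $U_D=U\cap(T\times D)$ is empty or a prime divisor of $U$.

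\begin{lemma}\label{count}
We have $\delta(D)=\sum_E\ord_ED\cdot\deg E$, where $E$ runs over the prime divisors of $\widehat U$ over $\PP^n\times D$ whose valuations differ from that of $U_D$. In particular, if $\delta(D)=0$, then every prime divisor over $\PP^n\times D$ has weight $0$.
\end{lemma}
\textsc{Proof.} The prime divisors over $\PP^n\times D$ correspond to the extensions to $\C(U)$ of the valuation of $\PP^n\times D$. The sum of $\ord_ED\cdot\deg E$ over all of them equals the degree $\chi^*$ of the field extension.

Let $z$ be a generic point of $D$. If $\chi(z)>0$, then, by Theorem \ref{thhuh}, the divisor $U_D$ dominates $\PP^n\times D$ with degree $\chi(z)$. It therefore defines one of these extensions, and its term equals $1\cdot\chi(z)$. If $\chi(z)=0$, then $U_D$ defines none of them. In both cases, the other terms add up to $\chi^*-\chi(z)$.

All terms are positive. So for $\delta(D)=0$ only the valuation of $U_D$ occurs, and its weight is $0$, because $x_0,\ldots,x_n$ are units on $U$. $\quad\Box$

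\subsection{Invertible monomials}\label{Sunits}
\begin{lemma}\label{units}
Assume that $\delta(D)=0$ for every prime divisor $D\subset Z$. Let $S\subset\widehat U$ be an irreducible closed subvariety, and let $R\subset\Z^{n+1}$ be the lattice of integer linear forms that vanish on the image of $S$ in $\PP^n$. Then, for every $m\in R^\perp$, the monomial $x^m$ is a unit of the local ring $\mathcal O_{\widehat U,S}$.
\end{lemma}
\textsc{Proof.} Let $E\supset S$ be a prime divisor. If $E$ is dominant, then $w(E)\in R$ by Lemma \ref{residue}. Otherwise $w(E)=0$ by Lemma \ref{count}. Thus $\ord_Ex^m=0$ for every such $E$. An element of the fraction field of a normal noetherian domain is a unit if it has order zero at all primes of height one. $\quad\Box$

\begin{propos}[cf. \cite{mh}]\label{pure}
The set $\nabla$ is the union of the prime divisors $D$ with $\delta(D)>0$.
\end{propos}
\textsc{Proof.} There are finitely many such divisors, and they lie in the closed set $\nabla$. After removing them from $Z$, we have to prove that $\delta\equiv0$.

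Only finitely many prime divisors of $\widehat U$ have non-zero weight. By Lemmas \ref{residue} and \ref{count}, each of them lies over a hyperplane of $\PP^n$. Let $\Omega\subset\PP^n$ be the complement of these hyperplanes. Over $\Omega\times Z$, the functions $x_0,\ldots,x_n$ are units on $\widehat U$, and they satisfy $x_0f=1$. They thus define a morphism to $U$, which is inverse to the natural morphism $U\to\widehat U$ over $\Omega\times Z$.

So $\gamma$ is finite over $\Omega\times Z$. It is also flat there, because its source and target are smooth of the same dimension. Hence all these fibers have length $\chi^*$, and Theorem \ref{thhuh} gives $\chi(z)=\chi^*$ for every $z$. $\quad\Box$

\subsection{Irreducibility of the limit graph}\label{Sirred}
Let $X$ be any projective toric variety with dense torus $T$. Identify $U$ with the graph of $\gamma$, and let $\Gamma$ be its closure in $X\times\PP^n\times Z$. Then $U$ is open in $\Gamma$.

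\begin{propos}\label{irred}
If $\nabla=\varnothing$, then $U_z$ is dense in the fiber $\Gamma_z$ for every $z\in Z$.
\end{propos}
\textsc{Proof.} In Steps I--III we assume that $Z$ is a curve.

\textbf{I.} Let $\Gamma'$ be an irreducible component of $\Gamma_z$. It has dimension $n$. Let $W$ be a prime divisor on the normalization of $\Gamma$ that maps onto $\Gamma'$. We claim that its weight $w=w(W)$ is zero. Granting this, all of $x_0,\ldots,x_n$ are units at the generic point of $W$. So this point lies in $U$, and $\Gamma'$ is the closure of $U_z$, as required.

\textbf{II.} Let $S\subset\widehat U$ be the image of $W$. Define $R$ as in Lemma \ref{units}, and let $k$ be its rank. The variety $S$ lies over the single point $z$, so it is finite over its image in $\PP^n$. This image is contained in a linear subspace of codimension $k$. Thus
$$\dim S\leqslant n-k.$$
By Lemma \ref{units}, for every $m\in R^\perp$, the monomial $x^m$ has order zero along $W$, and its restriction to $W$ belongs to the subfield $\C(S)\subset\C(W)$. In particular, $R^\perp\subset w^\perp$.

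\textbf{III.} Suppose that $w\ne0$. Then the lattices $w^\perp$ and $R^\perp$ have ranks $n$ and $n+1-k$, so $w^\perp/R^\perp$ has rank $k-1$. Let $F\subset\C(W)$ be the field generated over $\C(S)$ by the restrictions $x^m|_W$ with $m\in w^\perp$. By Step II, its transcendence degree over $\C$ is at most
$$\dim S+(k-1)\leqslant n-1.$$
On the other hand, the generic point of $W$ maps to an affine chart of $X$ whose coordinate ring is generated by monomials. Each of these monomials either vanishes on $W$ or has its exponent in $w^\perp$, so its restriction belongs to $F$. The affine coordinates of $\PP^n$ restrict to elements of $\C(S)\subset F$. Together these functions generate $\C(\Gamma')$. Hence $\dim\Gamma'\leqslant n-1$, a contradiction. This proves the claim of Step I.

\textbf{IV.} For arbitrary $Z$, take $p\in\Gamma_z$. Choose a curve $(C,0)\to(\Gamma,p)$ that maps $C\setminus\{0\}$ into $U$, and pull $f$ back along the composition $C\to Z$. The new family has $\chi\equiv\chi^*$, so it is full and has empty Euler discriminant. By construction, $p$ lies in the fiber over $0$ of its graph closure. By Steps I--III, this fiber is the closure of $U_z$. $\quad\Box$

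\section{Solutions of the Landau equations}\label{Slandau}
We first apply Section \ref{Sconst} to the toric variety $X_P$, which gives Theorem \ref{thdist}. Applying that theorem to each face and using Section \ref{Sfaces}, we obtain Theorem \ref{thmain}. The corollaries follow.

\subsection{Distinguished subvarieties}
\textsc{Proof of Theorem \ref{thdist}.} The case $n=0$ is immediate, so let $n\geqslant1$. Take $X=X_P$ in Section \ref{Sirred}. The blow-up of the base scheme of a linear system is the closure of the graph of the corresponding rational map. Thus $\Gamma$ is the blow-up of $B$, and $\widetilde\Gamma$ is its normalization.

\textsc{Part 2.} The morphism $\widetilde\Gamma\to\widehat U$ is proper and birational, so it is an isomorphism over the generic point of every prime divisor of $\widehat U$. Hence the prime divisors of $\widehat U$ over $\PP^n\times D$ correspond to the prime divisors of $\widetilde\Gamma$ that map onto $\PP^n\times D$. If such a divisor does not lie over $B$, then it is the strict transform of $X_P\times D\not\subset B$, that is, the closure of $U_D$. Conversely, $U_D$ does not meet $B$. So the required formula is Lemma \ref{count}.

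\textsc{Part 1.} By Proposition \ref{pure} and Part 2, every irreducible component of $\nabla$ is the projection of a distinguished subvariety.

Conversely, let $W$ be a non-dominant component of the exceptional divisor. Suppose that its projection contains a point $z\notin\nabla$. Replacing $Z$ by $Z\setminus\nabla$, we may assume that $\nabla=\varnothing$. The image $W'\subset\Gamma$ of $W$ is irreducible of dimension $n+\dim Z-1$, and its projection to $Z$ has dimension at most $\dim Z-1$. Therefore its non-empty fiber $W'_z$ has dimension at least $n$. But $W'$ lies over $B$, so $W'_z\subset\Gamma_z\setminus U_z$. By Proposition \ref{irred}, the latter set has dimension less than $n$. This is a contradiction. $\quad\Box$

\subsection{Principal Landau determinant}
\textsc{Proof of Theorem \ref{thmain}.} By Theorem \ref{thfaces}, it suffices to prove that a non-dominant component of $Y_Q$ projects into $\nabla_Q$. If $Q$ is a vertex $a$, then $\nabla_Q=\{c_a=0\}$ and $Y_Q=T\times\nabla_Q$, so this is clear.

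Otherwise, write $T$ as the product of $T_Q$ and another torus. Then $Y_Q$ is the product of that torus and the solution set $Y\subset T_Q\times Z$ of the Landau equations of the full family $f^Q$ for its whole polytope. So it suffices to treat the components of $Y$.

Let $B\subset X_Q\times Z$ be the base scheme of this family. Its intersection with the open set $T_Q\times Z$ is $Y$ as a set. Thus the closure of a component of $Y$ is a component of $B$. It is distinguished, because the exceptional divisor maps onto $B$. If it is not dominant, then it projects into $\nabla_Q$ by Theorem \ref{thdist}.1.

Since $\nabla$ is closed, it also contains the closures of these projections, and ${\rm PLD}\subset\nabla$. $\quad\Box$

The same proof shows that Theorem \ref{thmain} holds for a family that is not full, once $\nabla$ is replaced by $\nabla_P$.

\subsection{Characteristic classes and sectors}
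\textsc{Proof of Corollary \ref{csm}.} Any two points of $Z\setminus\nabla$ lie on the image of a smooth irreducible curve. So we may assume that $Z$ is a curve and $\nabla=\varnothing$. Take $X=\PP^n$ in Section \ref{Sirred}. The morphism $\Gamma\to Z$ is flat and proper. By Proposition \ref{irred}, its fibers are irreducible and generically reduced. Hence the closures of the graphs of all the maps $\gamma_z$ have the same class in $\PP^n\times\PP^n$; that is, these maps have the same multidegrees.

Multiply $f$ by a monomial and homogenize it. This changes $\gamma_z$ only by a linear automorphism of the target, and turns it into the toric polar map of a projective hypersurface in the sense of \cite{fms}. By the main theorem of that paper, the multidegrees are, up to sign, the coefficients of the Chern--Schwartz--MacPherson class of $U_z$. $\quad\Box$

\textsc{Proof of Corollary \ref{feyn}.} Part 1 is Theorem \ref{thmain}, in view of Corollary \ref{positive}.

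For the other parts, note that $f$ has non-negative exponents. So its restriction $f_I$ to $\C^I$ is either identically zero or the truncation to the face $Q=P\cap\{a_i=0\mbox{ for }i\notin I\}$. Let $e_I(z)$ be the Euler characteristic of the complement of the zero set of $f_I$ in $(\C^*)^I$. If $f_I\not\equiv0$ and $\dim Q=|I|$, then $T_Q=(\C^*)^I$ and $e_I=(-1)^{|I|}\chi_Q$. In all other cases $e_I\equiv0$.

Contracting a forest amounts to setting its variables to zero in the graph polynomial. Thus Part 2 is Theorem \ref{thfaces} for the corresponding face.

For Part 3, additivity of the Euler characteristic and M\"obius inversion give
$$e(U_z[I])=\sum_{J\subset I}e_J(z),\qquad e(U_z)=\sum_I(-1)^{n-|I|}e(U_z[I]).$$
If $z\notin\nabla$, then every $e_J(z)$ takes its generic value by Theorem \ref{thfaces}, and so does every $e(U_z[I])$. If all the $e(U_z[I])$ take their generic values, then $z\notin\nabla$ by the second equality. $\quad\Box$

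\end{document}
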